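\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[matrix,arrow]{xy}

\newcommand{\Hives}{\mathsf{Hives}}
\newcommand{\Crystals}{\mathsf{Crystals}}
\newcommand{\HIVE}{{\tt HIVE}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\Qm}{\mathsf Q_-}
\newcommand{\wt}{\operatorname{wt}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{The octahedron recurrence and crystals of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Henriques and Kamnitzer showed that $\gl_n$ crystals are equivalent to a category of hives whose associator and commutor are computed by the octahedron recurrence. We extend their theorem to every Kac--Moody or Borcherds algebra, symmetrizable or not, to parabolic Verma crystals, and to continuous crystals for every Coxeter group. In all these cases both operations come from one local rule on a square grid. The proof rests on the symmetry of this rule under transposition, which also yields the coboundary axiom.
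\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hives}
The multiplicity of $V_\nu$ in a tensor product $V_\lambda\otimes V_\mu$ of representations of $\gl_n$ is the size of a set $\HIVE_{\lambda\mu}^\nu$ of triangular arrays. Knutson, Tao, and Woodward \cite{KTW} found that the octahedron recurrence of \cite{RR} gives a bijection
\begin{equation}\label{eq:as}
\bigsqcup_\delta \HIVE_{\lambda\delta}^\rho\times\HIVE_{\mu\nu}^\delta\longrightarrow
\bigsqcup_\gamma \HIVE_{\lambda\mu}^\gamma\times\HIVE_{\gamma\nu}^\rho .
\end{equation}
Henriques and Kamnitzer \cite{HK1} added a bijection
\begin{equation}\label{eq:co}
\HIVE_{\lambda\mu}^\nu\longrightarrow\HIVE_{\mu\lambda}^\nu ,
\end{equation}
and proved by means of Young tableaux that (\ref{eq:as}) and (\ref{eq:co}) are the associator and the commutor of $\gl_n$ crystals. See also \cite{DK}.

Parts of this picture are known for other reductive Lie algebras. Berenstein and Zelevinsky \cite{BZ} count multiplicities by lattice points of polytopes. Tensor products of crystals are obtained by tropicalization in \cite{BK,GS1}, Berenstein and Li \cite{BL} construct a birational associator, and changes of triangulation for configurations of flags are written as cluster transformations in \cite{Le,GS2}. These constructions use the longest element of the Weyl group. Local rules of another kind, based on Littelmann paths, are due to van Leeuwen \cite{vL} and Lenart \cite{Len}.

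Here we define hives and the bijections (\ref{eq:as}) and (\ref{eq:co}) for an arbitrary Cartan matrix, and prove the theorem of \cite{HK1} in that generality.

\subsection{Octahedron Recurrence}
Our recurrence takes place on a square grid whose rows and columns of cells are labelled by simple roots. Each edge carries a nonnegative number. These numbers pass unchanged through a cell whose two labels differ. When the labels agree, the inputs $x,y$ and the outputs $x',y'$ are related by
\[
x+y=x'+y',\qquad x'+y=\min(x+y,\ell),
\]
where $\ell$ is the length of a root string. For a real root this is the tropical form of an identity of Fomin and Zelevinsky between generalized minors \cite[Theorem 1.17]{FZ}, whose Kac--Moody version is an exchange relation in \cite{SW}. For $\gl_n$ and a suitable labelling it is the usual octahedron recurrence (Example \ref{ex:gln}).

\subsection{Crystals}
We treat together the crystals of Kac--Moody algebras \cite{K}, those of Borcherds algebras \cite{JKK,JL}, and the continuous crystals of Biane, Bougerol, and O'Connell \cite{BBO}. The Cartan matrix need not be symmetrizable and the Coxeter group need not be finite. We also let a highest weight be infinite on some coroots. This brings in parabolic Verma crystals, and with them branching to Levi subalgebras.

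The commutor of \cite{HK2} uses the Sch\"utzenberger involution, which exists only in finite type. We use instead its description through Kashiwara's involution, due to Kamnitzer and Tingley \cite{KT}.

\subsection{Equivalence of categories}
Our main result (Theorem \ref{thm:main}) says that in all these cases $\Crystals$ is equivalent to $\Hives$, compatibly with tensor products, associators, and commutors. For $\gl_n$ it specializes to the theorem of \cite{HK1} (Remark \ref{rem:gln}). To our knowledge it is the first description of the associator by such a recurrence outside finite type. For integer Cartan matrices it has no extra hypothesis. For real matrices it requires the usual condition for a Coxeter group, and this cannot be dropped (Proposition \ref{prop:sharp}).

\subsection{Transposition}
Tableaux are replaced by Kashiwara's embedding of $B_\infty$ in a product of elementary crystals. Raising an element $a\otimes b$ to the top of its component fills the grid with a solution of the recurrence. The transpose of this solution comes from another element of the tensor product. Comparing the two shows that the outputs of the recurrence are the component of $a\otimes b$ and its position in that component (Theorem \ref{thm:RJ}). This takes the place of the Jeu de Taquin.

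The coboundary axiom then says only that the transpose of a solution is a solution (Corollary \ref{cor:cob}). For symmetrizable Kac--Moody algebras this axiom is a theorem of Savage \cite{S}, proved with quiver varieties. Our argument deduces it from Kashiwara's embedding, and so gives the relation asked for in \cite[Question 1]{KT}.

\section{The Octahedron Recurrence}

\subsection{Weights}
Let $\K$ be $\Z$ or $\R$, let $I$ be a finite set, and let $\Lambda$ be a free $\K$-module of finite rank. Fix linearly independent roots $\alpha_i\in\Lambda$ and coroots $\alpha_i^\vee\in\operatorname{Hom}(\Lambda,\K)$, for $i\in I$. We assume that the matrix $A$ with entries $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$ satisfies:
\begin{enumerate}
\item[(i)] either $a_{ii}=2$, and $i$ is called {\bf real}, or $a_{ii}\le0$, and $i$ is called {\bf imaginary};
\item[(ii)] if $i\ne j$ then $a_{ij}\le0$, and $a_{ij}=0$ exactly when $a_{ji}=0$;
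\item[(iii)] if $i\neq j$ are real, then $a_{ij}a_{ji}\ge4$ or $a_{ij}a_{ji}=4\cos^2(\pi/m)$ for an integer $m\ge2$.
\end{enumerate}
For $\K=\Z$, condition (iii) is automatic. For $\K=\R$, every Coxeter group of finite rank has such a matrix.

A {\bf weight} is a pair $\lambda=(\bar\lambda,S)$, where $S\subset I$ and $\bar\lambda\in\Lambda$ is nonnegative on the imaginary coroots. Weights are added by adding the first entries and taking the union of the second. A weight with $S=\emptyset$ is {\bf ordinary} and is identified with $\bar\lambda$. For instance, the elements of $\Qm=-\sum_i\K_{\ge0}\alpha_i$ are ordinary weights. Put
\[
\ell_i(\lambda)=
\begin{cases}
\infty&\text{if $i\in S$, or if $i$ is imaginary and }\langle\bar\lambda,\alpha_i^\vee\rangle>0,\\
\langle\bar\lambda,\alpha_i^\vee\rangle&\text{otherwise.}
\end{cases}
\]
Each $\ell_i$ is additive. Let $\Lambda_+$ be the set of weights on which all $\ell_i$ are nonnegative. The weight $(0,I)$ is denoted by $\infty$. A reader interested only in integrable representations of Kac--Moody algebras may take $\ell_i=\alpha_i^\vee$ throughout. We write $t_+=\max(t,0)$.

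\subsection{The recurrence}
A {\bf word} is a sequence $v=(v_1,v_2,\dots)$ in $I$ in which every index occurs infinitely often. A {\bf $v$-path} is an eventually constant sequence $p(0),p(1),\dots$ in $\Qm$ with
\[
p(l)-p(l-1)=x_l\,\alpha_{v_l},\qquad x_l\in\K_{\ge0}.
\]
We call the $x_l$ its {\bf coordinates}. The path is {\bf based} if its final value $p(\infty)$ is $0$. It is {\bf $\mu$-dominant} if $x_l\le\ell_{v_l}(\mu+p(l))$ for all $l$.

Let $u,v$ be words. A {\bf state} is a map $H:\Z_{\ge0}^2\to\Qm$ whose rows $H(k,\cdot)$ form an eventually constant sequence of $v$-paths, and whose columns $H(\cdot,l)$ form an eventually constant sequence of $u$-paths. It has a top row $H(0,\cdot)$, a bottom row $H(\infty,\cdot)$, a left column $H(\cdot,0)$, and a right column $H(\cdot,\infty)$. Name the four coordinates around a cell as follows:
\[
\xymatrix{
H(k-1,l-1)\ar[r]^-{x}\ar[d]_{y'}&H(k-1,l)\ar[d]^{y}\\
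H(k,l-1)\ar[r]_-{x'}&H(k,l).}
\]
If $u_k\ne v_l$, then $x'=x$ and $y'=y$ by linear independence. We call $H$ a {\bf solution with background $\mu$} if, whenever $u_k=v_l=i$,
\begin{equation}\label{eq:oct}
x+y=x'+y',\qquad x'+y=\min(x+y,\ell),
\end{equation}
where $\ell=\ell_i(\mu+H(k,l))$. These equations can be solved in either direction:
\begin{equation}\label{eq:solve}
x'=\min(x,\ell-y),\qquad y=\min(y',\ell-x').
\end{equation}
For fixed $\ell\in[0,\infty]$ they give a bijection between nonnegative pairs $(x,y)$ with $y\le\ell$ and nonnegative pairs $(x',y')$ with $x'\le\ell$.

Equations (\ref{eq:oct}) are unchanged when $x$ is exchanged with $y'$ and $y$ with $x'$. So \emph{the transpose of a solution for $(u,v)$ is a solution for $(v,u)$}, with the same background.

If $i$ is real and we write $H=\sum_jh_j\alpha_j$, then (\ref{eq:oct}) reads
\begin{multline}\label{eq:octh}
h_i(k-1,l)+h_i(k,l-1)\\
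=\max\Big(h_i(k,l)+h_i(k-1,l-1),\ -\ell_i(\mu)-\sum_{j\ne i}a_{ij}h_j(k,l)\Big).
\end{multline}

\begin{Example}\label{ex:gln}
Take $\gl_n$ and an ordinary $\mu$. Let $u$ begin with the blocks $(1)$, $(2,1)$, \dots, $(n-1,\dots,1)$, and let $v_l=n-u_l$. Consider $k,l\le\binom n2$. The sum of the first $i$ entries of $\mu+H(k,l)$ depends only on the number $a$ of letters $i$ among $u_1,\dots,u_k$ and the number $b$ of letters $i$ among $v_1,\dots,v_l$. Call this sum $f(a,n-i-a,b,i-b)$. Then $f$ is a function on the lattice points of a tetrahedron of size $n$.

The $a$th letter $i$ of $u$ is preceded by $a$ letters $i-1$ and $a-1$ letters $i+1$, when these indices exist, and symmetrically for $v$. Hence (\ref{eq:octh}) becomes
\[
f_{23}+f_{14}=\max(f_{13}+f_{24},\,f_{12}+f_{34}),
\]
where $f_{rs}$ is the value at the point obtained from $(a-1,n-i-a,b-1,i-b)$ by adding $1$ in positions $r$ and $s$. This is the recurrence of \cite{KTW}.
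\end{Example}

\subsection{Strips}
We will work with two rows at a time. An {\bf $i$-strip} with background $\mu$ is a pair of $v$-paths $(p,p')$, with $p'(l)=p(l)+d_l\alpha_i$ and $d_l\ge0$, which satisfies (\ref{eq:oct}) at every $l$ with $v_l=i$. Here $y=d_l$ and $y'=d_{l-1}$. If $i$ is real and $\ell_i(\mu)$ is finite, this condition is equivalent to
\begin{equation}\label{eq:max}
d_{l-1}=\max\big(d_l,\ \tau_l(p)-\ell_i(\mu)\big),\qquad\text{where}\quad
\tau_l(p)=x_l-\langle p(l),\alpha_{v_l}^\vee\rangle .
\end{equation}
Note that for real $i=v_l$ we have $\tau_l(p+d\alpha_i)=\tau_l(p)-d_{l-1}-d_l$.

\begin{Lemma}\label{lem:strip}
Fix a background $\mu$.
\begin{enumerate}
\item[(a)] An $i$-strip $(p,p')$ is determined by $p$ and $d_\infty$. It is also determined by $p'$ and $d_0$.
\item[(b)] If $(p,p')$ is an $i$-strip, then so is $(p',p')$. A path $p$ is $\mu$-dominant if and only if $(p,p)$ is an $i$-strip for all $i$.
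\item[(c)] Suppose that $(p_{k-1},p_k)$ is a $u_k$-strip for each $k\ge1$, and that $p_k(\infty)$ is eventually constant. Then the $p_k$ are the rows of a solution. Its bottom row is $\mu$-dominant.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (a), use the first formula of (\ref{eq:solve}) from right to left, or the second from left to right. For (b), note that (\ref{eq:oct}) with $y=y'=0$ says $x=x'\le\ell$, and that $x'\le\ell$ holds in any strip.

For (c), coordinates can only decrease from one row to the next. So there is an $L$ beyond which they vanish in every row, and column $L$ is eventually constant. Suppose that column $l$ is constant from some row on. At the next $k$ with $u_k=v_l$, the $l$th coordinate $x$ is replaced by $\min(x,\ell)$, and it never changes again. So column $l-1$ is eventually constant too. By induction the rows stabilize, and (b) applies to the limit.
\end{proof}

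By (a), a solution is determined by its top row and right column, and also by its bottom row and left column.

\section{Hives}
Fix words $u,v$. A {\bf hive} is a solution with background $0$ whose right column and bottom row vanish. It is determined by its top row, and also by its left column.

A based $0$-dominant path is zero, as one sees from its last nonzero coordinate. So by Lemma \ref{lem:strip}(c), a based path is the top row of a hive exactly when the recurrence, run with zero right column, never produces a negative coordinate.

For $\lambda,\mu,\nu\in\Lambda_+$, we define $\HIVE_{\lambda\mu}^\nu$ to consist of the hives $P$ such that
\begin{itemize}
\item the left column of $P$ is $\lambda$-dominant,
\item the top row of $P$ is $\mu$-dominant,
\item $\lambda+\mu+P(0,0)=\nu$.
\end{itemize}

\begin{Example}\label{ex:MN}
Take $\widehat{\mathfrak{sl}}_2$, so that $a_{12}=a_{21}=-2$, and let $u=v=(1,2,1,2,\dots)$. We write $mn$ for $-m\alpha_1-n\alpha_2$ and omit repetitions of the last row and column. Two hives are
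\[
M=\begin{matrix}11&01&00\\11&01&00\\10&00&00\\00&00&00\end{matrix}
\qquad\qquad
N=\begin{matrix}31&21&20&00\\01&01&00&00\\00&00&00&00\end{matrix}
\]
In terms of fundamental weights, let $\lambda=\omega_1$, $\mu=\omega_1+\omega_2$, and $\nu=3\omega_1$. Then $N\in\HIVE_{\mu\nu}^\delta$ and $M\in\HIVE_{\lambda\delta}^\rho$, with $\delta=\mu+\nu-3\alpha_1-\alpha_2$ and $\rho=\lambda+\delta-\alpha_1-\alpha_2$.
\end{Example}

As for $\gl_n$, hives can be described by linear inequalities. In finite type this is due to Berenstein and Zelevinsky \cite{BZ}. The equivalence does not depend on it, and we postpone the proof to Section \ref{se:convex}.

\begin{Proposition}\label{prop:convex}
Suppose that all roots are real, and fix $L$. For ordinary $\lambda,\mu,\nu\in\Lambda_+$, the condition that $(x_1,\dots,x_L,0,0,\dots)$ be the coordinates of the top row of an element of $\HIVE_{\lambda\mu}^\nu$ is a finite system of linear inequalities in $(\lambda,\mu,\nu,x)$.
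\end{Proposition}

\subsection{The category $\Hives$}
We follow \cite{HK1}, without finiteness conditions. An object is a family of sets $X=(X_\lambda)_{\lambda\in\Lambda_+}$, and a morphism is a family of maps. The tensor product is
\[
(X\otimes Y)_\nu=\bigsqcup_{\lambda,\mu}X_\lambda\times Y_\mu\times\HIVE_{\lambda\mu}^\nu .
\]
An associator and a commutor amount to bijections (\ref{eq:as}) and (\ref{eq:co}).

\section{Operations on Hives}\label{se:ops}
The two propositions of this section are proved in Section \ref{se:proof}.

\subsection{Associator}
Let $M\in\HIVE_{\lambda\delta}^\rho$ and $N\in\HIVE_{\mu\nu}^\delta$. Place an edge of each on the boundary of a new grid:
\begin{equation}\label{eq:in}
F(0,l)=M(0,l)+N(0,0),\qquad F(k,\infty)=N(k,0).
\end{equation}
Run the recurrence with background $\mu$, and read the two remaining sides as
\begin{equation}\label{eq:out}
F(\infty,l)=P(0,l),\qquad F(k,0)=Q(k,0)+P(0,0).
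\end{equation}

\begin{Proposition}\label{prop:as}
There is a unique solution $F$ with background $\mu$ satisfying (\ref{eq:in}), and there are unique hives $P,Q$ satisfying (\ref{eq:out}). The map $(M,N)\mapsto(P,Q)$ is a bijection (\ref{eq:as}).
\end{Proposition}

The {\bf associator} $\alpha:X\otimes(Y\otimes Z)\to(X\otimes Y)\otimes Z$ sends $(a,(b,c,N),M)$ to $((a,b,P),c,Q)$.

\begin{Example}
The hives of Example \ref{ex:MN} give
\[
F=\begin{matrix}42&32&31\\12&02&01\\10&00&00\end{matrix}
\]
So $P$ has top row $(10,00,\dots)$ and $Q$ has left column $(32,02,00,\dots)$.
\end{Example}

\subsection{Commutor}
Let $P$ be a hive. Use its left column as the top row of the grid for $(u,u)$, and run the recurrence with background $0$ and zero right column.

\begin{Proposition}\label{prop:co}
This produces a solution, whose left column is the left column of a unique hive $P^\star$ for $(u,v)$. The map $P\mapsto P^\star$ is a bijection (\ref{eq:co}).
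\end{Proposition}

The {\bf commutor} $\sigma:X\otimes Y\to Y\otimes X$ sends $(a,b,P)$ to $(b,a,P^\star)$. When $u=v$, the hive $P^\star$ is just the transpose of $P$.

\section{Crystals}
It is convenient to describe crystals by their root strings. A {\bf crystal} is a set $B$ with a map $\wt$ to the set of weights and, for each $i$, a partition into {\bf $i$-strings}. An $i$-string is a family $b(t)$, indexed by the $t\in\K$ with $0\le t\le\ell$, such that
\[
\wt b(t)=\wt b(0)-t\alpha_i,\qquad \ell=\ell_i(\wt b(0))\in[0,\infty].
\]
For $b=b(t)$ we put $\varepsilon_i(b)=t$, $\phi_i(b)=\ell-t$, and $E_ib=b(0)$. Thus $b$ is determined by $E_ib$ and $\varepsilon_i(b)$. For $\K=\Z$, the operators $e_i$ and $f_i$ move one step up and down the string.

A {\bf morphism} is a map which preserves weights and commutes with all $E_i$. Such a map also preserves the $\varepsilon_i$. An element is {\bf highest weight} if all its $\varepsilon_i$ vanish.

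\subsection{Tensor product}
The tensor product of two crystals is their Cartesian product, with weights added. Let $a(\cdot)$ and $b(\cdot)$ be $i$-strings of lengths $\ell'$ and $\ell$. We set
\begin{equation}\label{eq:tensor}
E_i\big(a(x)\otimes b(y)\big)=a(x')\otimes b(0),\qquad
\varepsilon_i\big(a(x)\otimes b(y)\big)=y',
\end{equation}
with $x',y'$ given by (\ref{eq:oct}). Since $x=x'+(x'+y'-\ell)_+$, the string starting at $a(x')\otimes b(0)$ has length $\ell'+\ell-2x'$. This is the value of $\ell_i$ on its first element, so we obtain a crystal. (For imaginary $i$, either $\ell'+\ell=\infty$ or $\ell'=\ell=x'=0$.)

For $\K=\Z$, the rule says that $f_i$ acts on $a\otimes b$ through $a$ if $\varepsilon_i(a)\ge\phi_i(b)$, and through $b$ otherwise. So it is the usual rule, in the convention of \cite{HK1}. For $\K=\R$ it is the rule of \cite[Section 2.3]{BBO} with the factors reversed. It is associative, with associator $a\otimes(b\otimes c)\mapsto(a\otimes b)\otimes c$. This is standard for finite strings, and on given elements an infinite length acts like any sufficiently large finite one. By (\ref{eq:tensor}),
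\begin{equation}\label{eq:hw}
a\otimes b\text{ is highest weight}\iff b\text{ is highest weight and all }\varepsilon_i(a)\le\ell_i(\wt b).
\end{equation}

\subsection{The crystal $B_\infty$}
We need Kashiwara's embedding in the following form.

\begin{Proposition}\label{prop:emb}
There is a crystal $B_\infty$, with weights $\wt b=\infty+|b|$ where $|b|\in\Qm$, and for each word $v$ an injection $\pi^v$ of $B_\infty$ into the set of based $v$-paths, with the following properties. The image of $\pi^v$ contains $0$, we have $\pi^v(b)(0)=|b|$, and $(\pi^v(b),\pi^v(E_ib))$ is an $i$-strip with background $0$.
\end{Proposition}

Suppose for now that all roots are real, and consider based paths $p$ whose coordinates are allowed to be negative. For a given $i$ put
\[
n_l=\max\{\tau_r(p):r\le l,\ v_r=i\},\qquad m_l=\max\{\tau_r(p):r>l,\ v_r=i\},
\]
with $\max\emptyset=-\infty$. Note that $m_l\ge0$. Let $\varepsilon_i(p)=m_0$, and for $t\le\varepsilon_i(p)$ of either sign define
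\begin{equation}\label{eq:e}
(e_i^tp)(l)=p(l)+\big(\max(n_l,m_l+t)-\varepsilon_i(p)\big)\alpha_i .
\end{equation}
For integer data these are the operators of the semi-infinite product of elementary crystals \cite{K,NZ}. They satisfy $\varepsilon_i(e_i^tp)=\varepsilon_i(p)-t$ and $e_i^se_i^tp=e_i^{s+t}p$. These identities involve only $s$, $t$, and the $\tau_r$ with $v_r=i$. So they follow in general from the integer $\mathfrak{sl}_2$ case, by homogeneity and continuity. We quote the following result.

\begin{Theorem}[{\cite[Theorem 2.2.1]{K}, see also \cite[Section 2]{NZ}}]\label{thm:K}
Let $A$ be a symmetrizable generalized Cartan matrix. For every word $v$, the crystal of $U_q^-$ embeds in the set of based $v$-paths, compatibly with weights and with the operators (\ref{eq:e}). The highest weight element goes to $0$. The coordinates of the image of $b$ are the string coordinates along $v$ of its image under Kashiwara's involution. In particular they are nonnegative.
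\end{Theorem}

We pass to other matrices by unfolding. For $t\in\K\cup\{\infty\}$ let $\tilde e_i^{\,t}p=e_i^{\min(t,\varepsilon_i(p))}p$, and let $E_i=\tilde e_i^{\,\infty}$. A composite of such operators is a {\bf monomial}. The next lemma glues together the foldings of type $A$ onto dihedral type which are used in \cite{BBO}.

\begin{Lemma}\label{lem:unfold}
Let $G$ be a monomial. There are a finite simple graph $\Gamma$ with vertices coloured by $I$, positive numbers $w(\gamma)$ for $\gamma\in\Gamma$, and a vertex $\gamma_i$ of each colour $i$, with the following property.

Lift a word $v$ by replacing each letter $i$ with a list of the vertices of colour $i$. Lift a path $p$ to the path $\tilde p$ with coordinates $\tilde x_{l,\gamma}=w(\gamma)x_l$. Lift $G$ to a monomial $\tilde G$ for the simply-laced Cartan matrix of $\Gamma$ by replacing $\tilde e_i^{\,t}$ with the product of the $\tilde e_\gamma^{\,w(\gamma)t}$ over the $\gamma$ of colour $i$. Then the coordinates of $\tilde G\tilde p$ and $Gp$ still satisfy $\tilde x_{l,\gamma}=w(\gamma)x_l$ at the vertices $\gamma=\gamma_i$.
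\end{Lemma}

\begin{proof}
We first build a locally finite graph, with no edge between vertices of equal colour, such that
\begin{equation}\label{eq:balance}
\sum_{\gamma'\sim\gamma,\ \gamma'\text{ of colour }j}w(\gamma')=-a_{ij}\,w(\gamma)
\qquad(\gamma\text{ of colour }i\ne j).
\end{equation}
Suppose that $a_{ij}<0$. Put $c=\sqrt{a_{ij}a_{ji}}$ and define $[0]=0$, $[1]=1$, $[r+1]=c[r]-[r-1]$. By (iii), the numbers $[1],[2],\dots$ are all positive, or are positive until a first zero $[m]$. An $(i,j)$-chain is a path graph on the vertices $r=1,2,\dots$, ending at $m-1$ in the second case. An odd vertex $r$ has colour $i$ and $w=[r]$. An even one has colour $j$ and $w=[r]\sqrt{a_{ij}/a_{ji}}$. A chain satisfies (\ref{eq:balance}) for its two colours.

Start with isolated vertices $\gamma_i$ with $w=1$. For each vertex $\gamma$, of colour $i$ say, and each $j$ with $a_{ij}<0$ such that $\gamma$ has no neighbour of colour $j$, attach a new $(i,j)$-chain with first vertex $\gamma$, scaled by $w(\gamma)$. Repeat this indefinitely. The union satisfies (\ref{eq:balance}).

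Let $n$ be the length of $G$, and let $\Gamma$ consist of the vertices within distance $n$ of some $\gamma_i$. If the relation $\tilde x=wx$ holds at $\gamma$ and at all its neighbours in the full graph, then (\ref{eq:balance}) gives $\tau_{l,\gamma}(\tilde p)=w(\gamma)\tau_l(p)$. Formula (\ref{eq:e}) is homogeneous in $t$ and the $\tau$'s, and operators at vertices of the same colour do not affect each other. So the relation holds at $\gamma$ after one more step. By induction, after $r$ steps it holds within distance $n-r$ of the $\gamma_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:emb}]
Suppose first that all roots are real. We claim that for every monomial $G$,
\begin{equation}\label{eq:claim}
G0\text{ has nonnegative coordinates, and }(G0)(0)\text{ is independent of }v.
\end{equation}
For simply-laced $A$ and integer exponents this follows from Theorem \ref{thm:K}. It extends to real exponents by homogeneity and continuity. Lemma \ref{lem:unfold} then gives it for all $A$.

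Let $B^v$ be the set of all $G0$. It is partitioned into infinite $i$-strings. Since $E_ip=p+m\alpha_i$, the pair $(p,E_ip)$ is an $i$-strip by (\ref{eq:max}). By Lemma \ref{lem:strip}(c), the paths $E_{u_k}\cdots E_{u_1}p$ are eventually $0$. Hence $p$ is determined by their starting points. By (\ref{eq:claim}), whether $G0=G'0$ therefore does not depend on $v$. This identifies all the $B^v$ with one crystal $B_\infty$.

Now allow imaginary roots. Let $A^{(N)}$ be obtained by replacing, in each imaginary row, $a_{ii}$ with $2$ and $a_{ij}$ with $Na_{ij}$. For large integers $N$ this matrix satisfies (i)--(iii). On a fixed path with nonnegative coordinates, each $\tau_l$ is either independent of $N$ or tends to $-\infty$. Terms of the second kind eventually do not affect (\ref{eq:e}). So by induction on $G$, the path $G0$ is independent of $N$ for $N$ large. Define $B^v$ using these limits. It is again partitioned into infinite strings, and (\ref{eq:claim}) holds.

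It remains to check (\ref{eq:oct}) for $(p,E_ip)$ when $i$ is imaginary. At a cell with lower right corner $\sum h_j\alpha_j$, put $\kappa=\sum_{j\ne i}a_{ij}h_j\ge0$. For large $N$ we know that
\[
x'+y=\min(x+y,\,2h_i+N\kappa).
\]
If $\kappa>0$, this is (\ref{eq:oct}) with $\ell=\infty$. If $\kappa=0$, then $0\le x'+y\le2h_i\le0$, so $h_i=0$ and we get (\ref{eq:oct}) with $\ell=0$. In both cases $\ell$ is the value of $\ell_i$ at the corner. The sets $B^v$ are now identified as before.
\end{proof}

\subsection{Solutions from tensor products}
The next lemma puts a second tensor factor at the right end of a strip.

\begin{Lemma}\label{lem:base}
Let $a\in B_\infty$, let $\mu$ be a weight, and let $0\le y\le\ell_i(\mu)$. Let $a'$ be the element of the $i$-string of $a$ with $\varepsilon_i(a')=\min(\varepsilon_i(a),\ell_i(\mu)-y)$. Then
\[
\big(\pi^v(a)-y\alpha_i,\ \pi^v(a')\big)
\]
is an $i$-strip with background $\mu$.
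\end{Lemma}

\begin{proof}
If $\ell_i(\mu)=\infty$, then $a'=a$ and (\ref{eq:oct}) says $x'=x$. If $\ell_i(\mu)=0$, then $y=0$ and $a'=E_ia$, so Proposition \ref{prop:emb} applies. We may therefore assume that $i$ is real and that $\phi=\ell_i(\mu)-y$ is finite.

Write $p=\pi^v(a)$ and $p''=\pi^v(E_ia)=p+m\alpha_i$. Then $m_{l-1}=\max(m_l,\tau_l(p))$ when $v_l=i$. Put $p'=p+(m-\phi)_+\alpha_i$. This is a based path, since its coordinates lie between those of $p''$ and $p$. We claim that $(p',p'')$ is an $i$-strip with background $0$. By (\ref{eq:max}), we must check that
\[
\min(m_{l-1},\phi)=\max\Big(\min(m_l,\phi),\ \tau_l(p)-(m_{l-1}-\phi)_+-(m_l-\phi)_+\Big).
\]
Both entries on the right are at most the left side. The first equals it if $m_{l-1}=m_l$ or $m_l\ge\phi$. Otherwise $\tau_l(p)=m_{l-1}$ and $m_l<\phi$, and the second equals it. This proves the claim, and Lemma \ref{lem:strip}(a) gives $p'=\pi^v(a')$.

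Finally, for the pair $(p-y\alpha_i,p')$ we have $d_l=y+(m_l-\phi)_+$ and
\[
\tau_l(p-y\alpha_i)-\ell_i(\mu)=y+\tau_l(p)-\phi .
\]
So (\ref{eq:max}) holds with background $\mu$.
\end{proof}

Taking $y=0$ and using Lemma \ref{lem:strip}(a),(b), we find that for $\mu\in\Lambda_+$,
\begin{equation}\label{eq:dom}
\pi^v(a)\text{ is $\mu$-dominant}\iff\varepsilon_i(a)\le\ell_i(\mu)\text{ for all }i.
\end{equation}

Let $b$ be an element of any crystal such that $b^k=E_{u_k}\cdots E_{u_1}b$ is eventually constant, of weight $\mu$. Its {\bf string path} $s^u(b)$ is the based $u$-path defined by $\wt b^k=\mu+s^u(b)(k)$. For $a\in B_\infty$, write $E_{u_k}\cdots E_{u_1}(a\otimes b)=a^k\otimes b^k$ and put
\[
F^{u,v}_{a\otimes b}(k,l)=\pi^v(a^k)(l)+s^u(b)(k).
\]

\begin{Proposition}\label{prop:sol}
The map $a\mapsto F^{u,v}_{a\otimes b}$ is a bijection from $B_\infty$ to the set of solutions with background $\mu$ whose right column is $s^u(b)$ and whose bottom row lies in $\pi^v(B_\infty)$.
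\end{Proposition}

\begin{proof}
Apply Lemma \ref{lem:base} with the weight $\wt b^k$ and with $y=\varepsilon_{u_k}(b^{k-1})$, and translate by $s^u(b)(k)$. By (\ref{eq:tensor}), this shows that rows $k-1$ and $k$ form a $u_k$-strip with background $\mu$. So we have a solution by Lemma \ref{lem:strip}(c). Its top row determines $a$.

Conversely, let $F$ be a solution of the stated kind. We show by decreasing induction that row $k$ has the form $\pi^v(a^k)+s^u(b)(k)$ for some $a^k\in B_\infty$. This is true for large $k$. Assume it for some $k\ge1$, and let $i=u_k$.

Since $\varepsilon_i(b^k)=0$, the strip which Lemma \ref{lem:base} attaches to $a^k\otimes b^k$ begins with row $k$ and has $d_\infty=0$. By Lemma \ref{lem:strip}(a),(b), its two paths are equal. So $a^k\otimes b^k$ is the first element of an $i$-string, which is infinite. Write $F(k,0)-F(k-1,0)=d_0\alpha_i$, and let $a^{k-1}\otimes b'$ be the element of this string with $\varepsilon_i=d_0$. By Lemma \ref{lem:strip}(a), the strip attached to it consists of rows $k-1$ and $k$ of $F$. Comparing right ends gives $b'=b^{k-1}$, which completes the induction.

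Now $F$ and $F^{u,v}_{a^0\otimes b}$ have the same top row and right column, so they are equal.
\end{proof}

\subsection{The crystals $B_\lambda$}
Take for $b$ the element of the one-point crystal of weight $0$. Proposition \ref{prop:sol} then gives a bijection $a\mapsto H^{u,v}_a$ from $B_\infty$ to the set of all hives. The hive $H^{u,v}_a$ has top row $\pi^v(a)$ and left column $s^u(a)$. In particular $s^u$ is injective on $B_\infty$.

The transpose of $H^{u,v}_a$ is $H^{v,u}_{a^*}$ for a unique $a^*\in B_\infty$. Thus
\begin{equation}\label{eq:star}
\pi^u(a^*)=s^u(a),\qquad s^v(a^*)=\pi^v(a).
\end{equation}
The first equation shows that $a^*$ is independent of $v$, and the second that it is independent of $u$. It follows that $a^{**}=a$, and clearly $|a^*|=|a|$. In the setting of Theorem \ref{thm:K}, this is Kashiwara's involution. For earlier extensions of that involution see \cite{J,SS}.

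For $\lambda\in\Lambda_+$ define
\[
B_\lambda=\{b\in B_\infty:\varepsilon_i(b^*)\le\ell_i(\lambda)\text{ for all }i\}.
\]
By (\ref{eq:dom}) and (\ref{eq:star}), for any word $u$ this is the set of $b$ for which $s^u(b)$ is $\lambda$-dominant. Comparing the words $u$ and $(i,u_1,u_2,\dots)$ gives
\begin{equation}\label{eq:normal}
b\in B_\lambda\iff E_ib\in B_\lambda\ \text{ and }\ \varepsilon_i(b)\le\ell_i(\lambda+|E_ib|).
\end{equation}
So $B_\lambda$ is a crystal, with $\wt b=\lambda+|b|$. Every element is raised by the $E_i$ to the unique highest weight element $b_\lambda$, which has $|b_\lambda|=0$.

\begin{Remark}
For a symmetrizable Kac--Moody or Borcherds algebra and an ordinary $\lambda$, this is the crystal of the irreducible module of highest weight $\lambda$. Indeed, $B_\infty$ is the crystal of $U_q^-$, by Theorem \ref{thm:K} and its Borcherds version \cite{JKKS}. (For imaginary $i$, both there and here, $f_i$ increases the first $x_l$ with $v_l=i$ and $\langle p(l),\alpha_i^\vee\rangle=0$.) In both descriptions, $B_\lambda$ is the part of $B_\infty$ reached from $b_\lambda$ by applying $f_i$ only when $\phi_i>0$.

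For a finite Coxeter group and ordinary weights we get the continuous crystals of \cite{BBO}. This follows from their uniqueness theorem \cite[Theorem 2.6]{BBO}, since $b_\lambda\otimes b_\mu$ generates a copy of $B_{\lambda+\mu}$ by Theorem \ref{thm:RJ} below. The weights which are not ordinary give the parabolic Verma crystals.
\end{Remark}

\subsection{Category of crystals}
Let $\Crystals$ be the category of disjoint unions of copies of the $B_\lambda$. The only morphisms between the $B_\lambda$ are identities. The category is closed under tensor product by Theorem \ref{thm:RJ}, whose proof uses only the preceding subsections.

By (\ref{eq:hw}), the highest weight elements of $B_\lambda\otimes B_\mu$ are the $a\otimes b_\mu$ with $\varepsilon_i(a)\le\ell_i(\mu)$ and $\varepsilon_i(a^*)\le\ell_i(\lambda)$ for all $i$. So there is a unique natural isomorphism $\sigma$, the {\bf commutor}, such that
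\begin{equation}\label{eq:sigma}
\sigma(a\otimes b_\mu)=a^*\otimes b_\lambda
\end{equation}
on these elements. The main theorem of \cite{KT} states that for a reductive Lie algebra this is the commutor of \cite{HK1,HK2}.

\section{Equivalence of Categories}
Let $\Phi:\Crystals\to\Hives$ be the functor for which $\Phi(B)_\lambda$ is the set of highest weight elements of weight $\lambda$ in $B$.

\begin{Theorem}\label{thm:main}
Let $\K$ be $\Z$ or $\R$, let $A$ satisfy {\rm(i)--(iii)}, and let $u,v$ be any words. Then $\Phi$ is an equivalence of categories. There is a natural isomorphism $\varphi:\Phi X\otimes\Phi Y\to\Phi(X\otimes Y)$ for which the diagrams
\begin{equation}\label{eq:digas}
\xymatrix{
\Phi X\otimes(\Phi Y\otimes\Phi Z)\ar[r]^{\alpha}\ar[d]_{\varphi\circ(1\otimes\varphi)}&
(\Phi X\otimes\Phi Y)\otimes\Phi Z\ar[d]^{\varphi\circ(\varphi\otimes1)}\\
\Phi(X\otimes(Y\otimes Z))\ar[r]^{\Phi(\alpha)}&\Phi((X\otimes Y)\otimes Z)}
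\end{equation}
and
\begin{equation}\label{eq:digco}
\xymatrix{
\Phi X\otimes\Phi Y\ar[r]^{\sigma}\ar[d]_{\varphi}&\Phi Y\otimes\Phi X\ar[d]^{\varphi}\\
\Phi(X\otimes Y)\ar[r]^{\Phi(\sigma)}&\Phi(Y\otimes X)}
\end{equation}
commute. Here the upper arrows are given by the octahedron recurrence, as in Section \ref{se:ops}.
\end{Theorem}

For example, let $J\subset I$ and $\nu=(0,I\setminus J)$. By (\ref{eq:hw}), the highest weight elements of $B_\lambda\otimes B_\nu$ correspond to the components of $B_\lambda$ under the Levi subalgebra for $J$. So with this $\nu$, the recurrence also computes the bijection which expresses the compatibility of branching with tensor products.

\subsection{Axioms}
A monoidal category with a commutor is a {\bf coboundary category} if $\sigma_{Y,X}\circ\sigma_{X,Y}=1$ and
\begin{equation}\label{eq:cactus}
(\sigma_{Y,Z}\otimes1)\circ\sigma_{X,Y\otimes Z}
=\alpha_{Z,Y,X}\circ(1\otimes\sigma_{X,Y})\circ\sigma_{X\otimes Y,Z}\circ\alpha_{X,Y,Z}.
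\end{equation}
We can check each axiom on whichever side of the equivalence is easier.

\begin{Corollary}\label{cor:cob}
Both $\Hives$ and $\Crystals$ are coboundary categories.
\end{Corollary}

\begin{proof}
The monoidal axioms and $\sigma\circ\sigma=1$ are clear in $\Crystals$. We check (\ref{eq:cactus}) in $\Hives$, taking $u=v$ so that $\star$ is transposition. There it says that if the associator sends $(M,N)$ to $(P,Q)$, then it sends $(Q^\star,P^\star)$ to $(N^\star,M^\star)$. Let $F$ be the solution for $(M,N)$. By (\ref{eq:out}), its transpose satisfies (\ref{eq:in}) for $(Q^\star,P^\star)$. By (\ref{eq:in}), its transpose satisfies (\ref{eq:out}) for $(N^\star,M^\star)$.
\end{proof}

\subsection{The condition on the Cartan matrix}
Hives and the recurrence are defined without using (iii). However, the associator needs it.

\begin{Proposition}\label{prop:sharp}
Let $\K=\R$. Suppose that all roots are real, that the coroots are linearly independent, and that $u=v$ runs through $I$ cyclically. If {\rm(ii)} holds and {\rm(iii)} fails, then the conclusion of Proposition \ref{prop:as} is false.
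\end{Proposition}

\begin{proof}
Assume that conclusion, and let $\Sigma$ be the set of top rows of hives. Let $p'=e_i^tp$ with $0\le t\le\varepsilon_i(p)$. We claim that $p\in\Sigma$ if and only if $p'\in\Sigma$.

Choose $\mu$ with $\ell_i(\mu)=\varepsilon_i(p)-t$ and all other $\ell_j(\mu)$ large, and then choose $\lambda,\nu$ large. By (\ref{eq:max}), the recurrence with background $\mu$, top row $p$, and zero right column gives an array $F$ whose rows are $p$ before the first letter $i$ of $u$, and $p'$ from then on. If $p$ is the top row of a hive $M$, then applying the associator to $(M,0)$ shows that $p'\in\Sigma$. Conversely, let $p'$ be the top row of a hive $P$. Let $Q$ be the hive equal to $-t\alpha_i$ when both $k$ and $l$ precede the first letter $i$, and to $0$ elsewhere. The solution belonging to the preimage of $(P,Q)$ has the same bottom row and left column as $F$. So it equals $F$, and $p\in\Sigma$.

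Thus $\Sigma$ contains every path obtained from $0$ by the operators (\ref{eq:e}). We exhibit one with a negative coordinate. Say that (iii) fails for the indices $1,2$. After rescaling $\alpha_1$ and $\alpha_1^\vee$ inversely, $a_{12}=a_{21}=-c$, where $c=2\cos\theta$ and $m<\pi/\theta<m+1$ for an integer $m\ge2$. The numbers $[r]=\sin r\theta/\sin\theta$ are positive for $1\le r\le m$, and $s=-[m+1]$ is positive. We use only the positions with letters $1,2$, numbered consecutively. Put
\[
D_r=\tau_r-\tau_{r+2}=x_r-cx_{r+1}+x_{r+2}.
\]
By (\ref{eq:e}), if $\tau_r$ is maximal for its letter and exceeds the later $\tau$'s for that letter by at least $t\ge0$, then $e^t$ subtracts $t$ from $x_r$.

For $r\le m$, the path with coordinates $(0,[1],\dots,[r],0,\dots)$ has $D_1=\dots=D_{r-1}=0$. So its last coordinate can be removed in this way. Hence $(0,[1],\dots,[m],0,\dots)\in\Sigma$. This path has $D_m=s$ and $D_{m+1}>0$, and all other $D_r$ vanish.

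Now subtract $[m+1-r]s$ from $x_r$, for $r=m,m-1,\dots,1$ in turn. Each step is of the above kind. Indeed, just before it $D_r=[m+1-r]s$, the earlier $D$'s of the same parity vanish, and the later ones are nonnegative. At the end $x_1=-[m]s<0$, a contradiction.
\end{proof}

\section{Proof of the equivalence}\label{se:proof}
The functor $\Phi$ is an equivalence, with inverse $X\mapsto\bigsqcup_\lambda X_\lambda\times B_\lambda$. We now construct $\varphi$ and treat the two diagrams, proving Propositions \ref{prop:as} and \ref{prop:co} along the way.

\subsection{From Crystals to Hives}
For a hive $P$, let $\widehat P\in B_\infty$ be the element with $P=H^{u,v}_{\widehat P}$. The left column of $P$ is $\lambda$-dominant exactly when $\widehat P\in B_\lambda$. By (\ref{eq:dom}), its top row is $\mu$-dominant exactly when $\varepsilon_i(\widehat P)\le\ell_i(\mu)$ for all $i$. So by (\ref{eq:hw}), the map $P\mapsto\widehat P\otimes b_\mu$ is a bijection from $\HIVE_{\lambda\mu}^\nu$ to the set of highest weight elements of weight $\nu$ in $B_\lambda\otimes B_\mu$.

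Let $a$ be a highest weight element of weight $\lambda$ in an object of $\Crystals$. For $T\in B_\lambda$, write $T[a]$ for the corresponding element of the component of $a$. We obtain a natural isomorphism
\[
\varphi:\Phi X\otimes\Phi Y\to\Phi(X\otimes Y),\qquad(a,b,P)\mapsto\widehat P[a]\otimes b .
\]

\begin{Remark}\label{rem:gln}
Take $\gl_n$, with $u,v,a,b$ as in Example \ref{ex:gln}, and let $T$ be a tableau. Define a state by
\[
h_i(k,l)=-\#\{\text{entries greater than $i+a$ in the first $i-b$ rows of }T\}.
\]
This is a hive. In (\ref{eq:octh}), the second entry of the maximum equals the left side, and the first is smaller by the number of entries $i+a$ in row $i-b+1$. The left column is $s^u(T)$, because the first $r$ blocks of $u$ raise $T$ to a highest weight element for $\gl_{r+1}$. So this hive is $H^{u,v}_T$.

Its values differ from the entries of the triangular hive of $T$ only by partial sums of $\lambda$ and $\mu$. Under this identification $\varphi$ is the map of \cite{HK1}, and Theorem \ref{thm:main} restricts on finite crystals to their equivalence.
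\end{Remark}

\subsection{Associator}
The following theorem is the main step. For $\gl_n$, the element $J(a,b)$ is the result of the Jeu de Taquin and $R(a,b)$ is the recording tableau of \cite{HK1}.

\begin{Theorem}\label{thm:RJ}
Let $\mu\in\Lambda_+$, $a\in B_\infty$, and $b\in B_\mu$. There are elements $R=R(a,b)$ and $J=J(a,b)$ of $B_\infty$ such that, for all words $u,v$,
\begin{equation}\label{eq:RJ}
F^{u,v}_{a\otimes b}(\infty,\cdot)=\pi^v(R),\qquad F^{u,v}_{a\otimes b}(\cdot,0)=s^u(J)+|R| .
\end{equation}
For each $\lambda\in\Lambda_+$, the map $a\otimes b\mapsto(R,J)$ restricts to an isomorphism of crystals
\[
B_\lambda\otimes B_\mu\longrightarrow\bigsqcup_RB_{\lambda+\mu+|R|},
\]
where $R$ runs over the elements of $B_\lambda$ with $\varepsilon_i(R)\le\ell_i(\mu)$ for all $i$. The summand indexed by $R$ is the image of the component of $R\otimes b_\mu$.
\end{Theorem}

\begin{proof}
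Fix $u,v$ for the moment, and put $F=F^{u,v}_{a\otimes b}$. The elements $a^k\otimes b^k$ stabilize at a highest weight element $R\otimes b_\mu$. By (\ref{eq:hw}) we have $R^*\in B_\mu$.

By (\ref{eq:star}), the transpose of $F$ has right column $\pi^v(R)=s^v(R^*)$ and bottom row $s^u(b)=\pi^u(b^*)$. So Proposition \ref{prop:sol} applies to it, and there is a unique $J\in B_\infty$ with
\begin{equation}\label{eq:transpose}
\big(F^{u,v}_{a\otimes b}\big)^{\mathrm T}=F^{v,u}_{J^*\otimes R^*}.
\end{equation}
This gives (\ref{eq:RJ}) for the chosen words. Define
\[
\Theta^{u,v}:B_\infty\otimes B_\mu\to B_\infty\otimes B_\mu,\qquad a\otimes b\mapsto J^*\otimes R^*.
\]

The word $v$ plays no part in the definition of $R$. Nor does it affect $J$, which is determined by
\begin{equation}\label{eq:J}
s^u(J)(k)=|a^k|+|b^k|-|R| .
\end{equation}
Hence $\Theta^{u,v}$ does not depend on its second word. On the other hand, a solution $F^{u,v}_{a\otimes b}$ determines both $a$ and $b$. So (\ref{eq:transpose}) shows that $\Theta^{u,v}$ and $\Theta^{v,u}$ are inverse bijections. As $\Theta^{v,u}$ does not depend on $u$, neither does $\Theta^{u,v}$. We conclude that $R$ and $J$ are independent of both words, and that $a\otimes b\mapsto(R,J)$ is a bijection
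\[
B_\infty\otimes B_\mu\longrightarrow\{R:R^*\in B_\mu\}\times B_\infty .
\]

Now compute the image of $a\otimes b$ using the word $(i,u_1,u_2,\dots)$, and the image of $E_i(a\otimes b)$ using $u$. By (\ref{eq:J}), we find that $E_i(a\otimes b)$ is sent to $(R,E_iJ)$. Also $|a|+|b|=|R|+|J|$, so $\varepsilon_i(a\otimes b)=\varepsilon_i(J)$. The highest weight element $R\otimes b_\mu$ is sent to $(R,b_\infty)$.

It remains to restrict to $B_\lambda$. If $R\in B_\lambda$, then $\lambda+\mu+|R|$ lies in $\Lambda_+$, since it is the weight of a highest weight element of the crystal $B_\lambda\otimes B_\mu$. Let $U_1=B_\lambda\otimes B_\mu$, and let $U_2$ be the set of $a\otimes b$ with $R\in B_\lambda$ and $J\in B_{\lambda+\mu+|R|}$. Write $|a\otimes b|=|a|+|b|$. Both of these subsets $U$ of $B_\infty\otimes B_\mu$ satisfy
\[
z\in U\iff E_iz\in U\ \text{ and }\ \varepsilon_i(z)\le\ell_i(\lambda+\mu+|E_iz|).
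\]
For $U_2$ this is (\ref{eq:normal}). For $U_1$ it holds because $U_1$ is a crystal in which $E_i$ and $\varepsilon_i$ are given by the same formulas (\ref{eq:tensor}) as in $B_\infty\otimes B_\mu$. The two subsets contain the same highest weight elements, and every $z$ reaches such an element after finitely many $E_i$. By induction on the number of steps, $U_1=U_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:as} and of the commutativity of (\ref{eq:digas})]
Let $M\in\HIVE_{\lambda\delta}^\rho$ and $N\in\HIVE_{\mu\nu}^\delta$. The solution $F^{u,v}_{\widehat M\otimes\widehat N}$ satisfies (\ref{eq:in}). By (\ref{eq:RJ}), it satisfies (\ref{eq:out}) for the hives with
\[
\widehat P=R(\widehat M,\widehat N),\qquad\widehat Q=J(\widehat M,\widehat N).
\]
The uniqueness of $F$, $P$, and $Q$ follows from Lemma \ref{lem:strip}(a).

Put $\gamma=\lambda+\mu+|\widehat P|$. By Theorem \ref{thm:RJ} we have $P\in\HIVE_{\lambda\mu}^\gamma$, $\widehat Q\in B_\gamma$, and
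\begin{equation}\label{eq:key}
\widehat M\otimes\widehat N=\widehat Q\,[\widehat P\otimes b_\mu].
\end{equation}
The element $\widehat M\otimes\widehat N\otimes b_\nu$ is highest weight, of weight $\rho$. By (\ref{eq:key}), so is $\widehat Q\otimes b_\nu\in B_\gamma\otimes B_\nu$. Hence $Q\in\HIVE_{\gamma\nu}^\rho$.

The two routes through (\ref{eq:digas}) send $(a,(b,c,N),M)$ to
\[
\big(\widehat M[a]\otimes\widehat N[b]\big)\otimes c\qquad\text{and}\qquad\widehat Q\big[\widehat P[a]\otimes b\big]\otimes c .
\]
These agree by (\ref{eq:key}). The other three arrows of the diagram are bijections, so the upper arrow is one as well. Taking $X,Y,Z$ to be $B_\lambda,B_\mu,B_\nu$ shows that (\ref{eq:as}) is a bijection.
\end{proof}

\subsection{Commutor}
\begin{proof}[Proof of Proposition \ref{prop:co} and of the commutativity of (\ref{eq:digco})]
Let $P$ be a hive, and put $c=\widehat P$. By (\ref{eq:star}), the left column of $P$ is $s^u(c)=\pi^u(c^*)$. So the recurrence produces $H^{u,u}_{c^*}$, whose left column is $s^u(c^*)$. Therefore $P^\star=H^{u,v}_{c^*}$.

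The involution $*$ preserves $|c|$ and exchanges the conditions on $\varepsilon_i(c)$ and $\varepsilon_i(c^*)$. So $P\mapsto P^\star$ is a bijection (\ref{eq:co}). By (\ref{eq:sigma}), both routes through (\ref{eq:digco}) send $(a,b,P)$ to $c^*[b]\otimes a$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Linear inequalities}\label{se:convex}
We finish with Proposition \ref{prop:convex}. The argument adapts the use of matrix coefficients in \cite{BZ}.

\begin{proof}[Proof of Proposition \ref{prop:convex}]
Let $p$ be the based path with arbitrary real coordinates $(x_1,\dots,x_L,0,\dots)$, and put
\[
H(k,l)=(E_{u_k}\cdots E_{u_1}p)(l)=\sum_jh_j(k,l)\alpha_j .
\]
This array vanishes on column $L$ and satisfies (\ref{eq:octh}) with $\mu=0$. We claim that each $h_j(k,l)$ is a maximum of finitely many linear forms in $x$. By Lemma \ref{lem:unfold}, we may assume that $A$ is simply-laced.

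Define subtraction-free rational functions $T_j(k,l)$ of variables $\xi_1,\dots,\xi_L$ as follows. They equal $1$ on column $L$, and $T_j$ changes only along edges labelled $j$. On the top row, $T_{v_l}(0,l)=\xi_lT_{v_l}(0,l-1)$. When $u_k=v_l=i$,
\[
T_i(k-1,l)\,T_i(k,l-1)=T_i(k,l)\,T_i(k-1,l-1)+\Pi_i,\qquad\Pi_i=\prod_{j\sim i}T_j .
\]
Then $h_j(k,l)$ is the tropicalization of $T_j(k,l)$.

Orient the edges of the grid upwards and leftwards. To an edge labelled $i$ along which $T_i$ passes from $a$ to $b$, attach the following element of the $i$th copy of $SL_2$:
\[
\begin{pmatrix}1&\Pi_i/(ab)\\0&1\end{pmatrix}\text{ if it points up},\qquad
\begin{pmatrix}b/a&0\\1&a/b\end{pmatrix}\text{ if it points left}.
\]
These elements act on the integrable module with highest weight $\omega_j$. The products along the two routes around a cell agree. For equal labels this is a $2\times2$ multiplication. For different labels the two root subgroups commute, and the diagonal factor accounts for the change in $\Pi_i$.

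Compare two routes from $(k,L)$ to $(0,l)$. Along the route through $(k,l)$, the matrix coefficient of the highest weight vector is $T_j(k,l)$. Along the route through $(0,L)$, it is a Laurent polynomial in $\xi$. So $h_j(k,l)$ is the maximum of the linear forms given by the exponents of that polynomial. This proves the claim.

Choose $n$ so that $u_1,\dots,u_n$ contains $v_L,\dots,v_1$ as a subword. The proof of Lemma \ref{lem:strip}(c) shows that all $\tau_l$ are nonpositive on row $n$. So the last nonzero coordinate of that row, if there is one, is negative. Hence $p$ is the top row of a hive if and only if row $n$ vanishes, and this happens if and only if $h_j(n,l)\le0$ for all $j$ and all $l\le L$. By the claim, this is a finite system of linear inequalities. The conditions on the top row and on $\nu$ are visibly linear.

Finally, suppose that $H$ is a hive, and let $y_k$ be the coordinates of its left column. Apply $E_{u_n}\cdots E_{u_1}$ to the path with coordinates $(0,x_1,\dots,x_L,0,\dots)$ for the word $(i,v_1,v_2,\dots)$. By (\ref{eq:solve}), the result starts at $g_i(x)\alpha_i$, where
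\[
g_i(x)=\max\Big(0,\ \max_{k\le n,\ u_k=i}\big(y_k-\ell_i(H(k,0))\big)\Big).
\]
The left column is $\lambda$-dominant if and only if $g_i(x)\le\ell_i(\lambda)$ for all $i$. By the claim, $g_i$ is a maximum of finitely many linear forms in $x$, so this too is a finite system of linear inequalities.
\end{proof}

\end{document}
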